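# Non-decreasing subsequences and Ramsey's theorem: answers to two questions of Patey

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patey studied two principles asserting that a function has an infinite non-decreasing subsequence: CNS, for computably bounded $\Delta^0_2$ functions, and the weaker LNS, for functions approximable from above. He proved that CNS implies stable Ramsey's theorem for pairs and does not follow from $\mathsf{RT}^2_2+\mathsf{WKL}_0$. He asked whether CNS implies $\mathsf{RT}^2_2$ and whether $\mathsf{RT}^2_2$ implies LNS. We answer both questions. Over $\mathsf{RCA}_0$, LNS implies cohesiveness, and CNS implies Ramsey's theorem for pairs with arbitrarily many colours. On the other hand, LNS fails in an $\omega$-model of $\mathsf{WKL}_0+\mathsf{RT}^2_{<\infty}+\mathsf{RT}^3_{<\infty,3}$. The bound of three colours for triples is optimal, because $\mathsf{RT}^3_{3,2}$ implies CNS.

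## 1. Introduction

Let $f:\mathbb N^2\to\mathbb N$ be such that $\tilde f(x)=\lim_s f(x,s)$ exists for every $x$. A *solution* to $f$ is an infinite set $H$ with $\tilde f(x)\le\tilde f(y)$ for all $x<y$ in $H$. Motivated by a question of Dzhafarov and Schweber, Patey [11] studied the following statements.

- **LNS:** every $f$ satisfying $f(x,s+1)\le f(x,s)$ for all $x,s$ has a solution.
- **CNS:** if $\tilde f$ is everywhere defined and some function $b$ satisfies $\tilde f(x)\le b(x)$ for all $x$, then $f$ has a solution.

CNS implies LNS, by taking $b(x)=f(x,0)$.

We write $\mathsf{RT}^n_{k,\ell}$ for the statement that every colouring $[\mathbb N]^n\to k$ takes at most $\ell$ values on $[H]^n$ for some infinite $H$. The subscript $<\infty$ means "for all $k$", and $\ell$ is omitted when it equals $1$. The principle COH says that for every sequence of sets $(R_i)$, some infinite set is, for each $i$, almost contained in $R_i$ or in its complement.

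### Previous results

Patey [11] proved the following over $\mathsf{RCA}_0$.

1. CNS implies stable Ramsey's theorem $\mathsf{SRT}^2_k$ for each standard $k$.
2. $\mathsf{RT}^2_2+\mathsf{WKL}_0$ does not imply CNS.
3. CNS implies neither $\mathsf{ACA}_0$ nor weak weak König's lemma.
4. LNS does not imply the stable ascending descending sequence principle, and so does not imply $\mathsf{RT}^2_2$.

The lower bounds for LNS given there are that it yields diagonally non-computable functions (an observation of Liang Yu) and hyperimmune sets. The paper ends with two questions:

> Does CNS imply $\mathsf{RT}^2_2$? Does $\mathsf{RT}^2_2$ imply LNS?

Item 1 does not settle the first question, since $\mathsf{SRT}^2_2$ does not imply $\mathsf{RT}^2_2$ (Chong, Slaman and Yang [3]), even in $\omega$-models (Monin and Patey [10]). To my knowledge, both questions have remained open, and items 1 and 2 were the best results in their directions.

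### New results

**Theorem A.** $\mathsf{RCA}_0$ proves each of the following:

1. $\mathsf{LNS}\to\mathsf{COH}$;
2. $\mathsf{CNS}\to\mathsf{RT}^2_{<\infty}$;
3. $\mathsf{RT}^3_{3,2}\to\mathsf{CNS}$.

A *composition* of $n$ is a sequence $(m_1,\dots,m_j)$ of positive integers with sum $n$. Put $\ell_0=1$, and for $n\ge1$ put
$$
w_n=\sum_{(m_1,\dots,m_j)}\ \prod_{i=1}^j\ell_{m_i-1},
\qquad
\ell_n=w_n+\sum_{0<m<n}\ell_m\ell_{n-m},
$$
where the first sum ranges over the compositions of $n$. Thus $\ell_1=1$, $\ell_2=3$ and $\ell_3=12$.

**Theorem B.** There are a computable instance $f$ of LNS and an $\omega$-model $\mathcal M$ of $\mathsf{WKL}_0$ with the following properties.

1. $\mathcal M$ contains no solution to $f$.
2. $\mathcal M\models\mathsf{RT}^{n+1}_{<\infty,\ell_n}$ for every $n$. In particular, $\mathcal M\models\mathsf{RT}^2_{<\infty}+\mathsf{RT}^3_{<\infty,3}$.
3. Every finite colouring of $[\mathbb N]^n$ that is arithmetical in a member of $\mathcal M$ takes at most $\ell_n$ values on $[H]^n$ for some infinite $H\in\mathcal M$.

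Theorem A strengthens item 1 and answers the first question positively. Theorem B strengthens item 2, in both the theory and the unprovable statement, and answers the second question negatively. Together with items 3 and 4, they immediately give the following.

**Corollary C.** Over $\mathsf{RCA}_0$:

1. CNS lies strictly between $\mathsf{RT}^2_{<\infty}$ and $\mathsf{ACA}_0$.
2. LNS is strictly stronger than COH and is incomparable with $\mathsf{RT}^2_2$.
3. For $\ell\ge1$, the statement $\mathsf{RT}^3_{<\infty,\ell}$ implies LNS if and only if $\ell\le2$. The same holds with CNS in place of LNS.
4. $\mathsf{WKL}_0+\mathsf{RT}^3_{<\infty,3}$ does not imply $\mathsf{RT}^3_{3,2}$.

Patey also posed his questions for $\omega$-models and for computable reducibility $\le_c$. The theorems settle the $\omega$-model versions, and Theorem B gives $\mathsf{LNS}\not\le_c\mathsf{RT}^2_2$. We also have $\mathsf{RT}^2_2\not\le_c\mathsf{CNS}$, for a simple reason. Every function computes an infinite set on which it is non-decreasing, so computable instances of CNS have $\Delta^0_2$ solutions. However, some computable 2-colouring of pairs has no infinite $\Delta^0_2$ homogeneous set (Jockusch [8]).

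### Methods and credit

The proof of Theorem A combines the lexicographic coding of cohesiveness of Hirschfeldt and Shore [7] with the distinction between small and large gaps relative to a modulus, as used by Cholak and Patey [2].

Theorem B uses the preservation framework of [9, 11], Mathias forcing with $\Pi^0_1$ classes of colourings [12, 1, 6], and Wang's induction on exponents [14]. The new ingredients are the preservation property of Section 3 and Lemma 5.1, where the finite Ramsey theorem bounds the number of attempts needed to meet a requirement.

Beyond standard facts (see [5, 13]), the proofs of Theorems A and B use two published results.

- Over $\mathsf{RCA}_0$, $\mathsf{ACA}_0$ is equivalent to the existence of the range of every injection $\mathbb N\to\mathbb N$ [13, Lemma III.1.3].
- $\mathsf{RCA}_0\vdash\mathsf{RT}^3_{4,3}\to\mathsf{RT}^2_{<\infty}$ [4, Proposition 5.7]. By merging two colours, $\mathsf{RT}^3_{3,2}$ implies $\mathsf{RT}^3_{4,3}$, and hence $\mathsf{RT}^2_{<\infty}$. This is used only for Theorem A(3).

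## 2. Proof of Theorem A

We work in $\mathsf{RCA}_0$. Given a sequence of sets $(R_i)$, identified with their characteristic functions, let
$$\rho_k(x)=\sum_{i<k}R_i(x)\,2^{k-1-i}.$$
Then $\rho_k(x)<2^k$, and
$$\rho_k(x)=\lfloor\rho_j(x)/2^{j-k}\rfloor\qquad\text{for } j\ge k. \tag{2.1}$$
Call an infinite set $H$ *strongly cohesive* for $(R_i)$ if every $\rho_k$ is eventually constant on $H$. Such a set is cohesive.

$\mathsf{ACA}_0$ proves that strongly cohesive sets exist. Let $a_k$ be the least value that $\rho_k$ takes infinitely often. Then $a_k=\lfloor a_{k+1}/2\rfloor$, so any sequence $x_0<x_1<\cdots$ with $\rho_k(x_k)=a_k$ is strongly cohesive.

$\mathsf{ACA}_0$ also proves CNS: form $\tilde f$ and apply $\mathsf{RT}^2_2$ to the relation $\tilde f(x)\le\tilde f(y)$. So when proving either conclusion we may assume that $\mathsf{ACA}_0$ fails.

### An auxiliary function

Suppose that $g$ is an injection whose range does not exist. Define
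$$m(x,s)=\min\bigl(\{x\}\cup\{g(t):x\le t<s\}\bigr).$$
This is non-increasing in $s$ and non-decreasing in $x$. By the $\Sigma^0_1$ least number principle, each limit $m(x)=\lim_s m(x,s)$ exists. These limits are non-decreasing in $x$.

For each $k$ we have $m(x)\ge k$ for all large $x$. Indeed, bounded $\Sigma^0_1$ comprehension and $\Sigma^0_1$ bounding show that the set of $t$ with $g(t)<k$ is bounded.

**Lemma 2.1.** Let $D$ be a set of pairs $(x,y)$, each satisfying $x<y$ and $m(x)<m(y)$. Then the first coordinates of the pairs in $D$ are bounded.

*Proof.* Otherwise, choose by recursion pairs $(x_n,y_n)\in D$ with $y_n<x_{n+1}$. Then $m(y_0)>0$ and
$$m(y_{n+1})>m(x_{n+1})\ge m(y_n).$$
The statement $m(y_n)>n$ is $\Pi^0_1$, so it holds for all $n$ by $\Pi^0_1$ induction. Hence $n$ is in the range of $g$ if and only if $g(t)=n$ for some $t<y_n$. So the range of $g$ exists, a contradiction. ∎

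### Part 1

We prove that **LNS implies that every sequence $(R_i)$ has a strongly cohesive set.** Assume that $\mathsf{ACA}_0$ fails, take $m$ as above, and put
$$f(x,s)=2^{m(x,s)}+\rho_{m(x,s)}(x).$$
Since $2^{m(x,s)}\le f(x,s)<2^{m(x,s)+1}$, the function $f$ is non-increasing in $s$. Let $H$ be a solution to $f$.

Fix $k$, and choose $t_0$ such that $m(x)\ge k$ for $x\ge t_0$. Let
$$D=\{(x,y)\in H^2: t_0\le x<y\ \text{ and }\ \rho_k(x)>\rho_k(y)\}.$$
Suppose that $(x,y)\in D$ and $m(x)=m(y)=j$. By (2.1), $\rho_j(x)>\rho_j(y)$. Then $\tilde f(x)>\tilde f(y)$, which is impossible. So every pair in $D$ satisfies $m(x)<m(y)$.

By Lemma 2.1, $\rho_k$ is non-decreasing on a tail of $H$. Its values on this tail form a bounded $\Sigma^0_1$ set, which has a maximum. Thus $\rho_k$ is eventually constant on $H$. ∎

### Part 2

Assume CNS, and let $c:[\mathbb N]^2\to k$. For $j<k$ put $R_{xk+j}=\{y>x:c(x,y)=j\}$. By Part 1 there is a strongly cohesive set $\{h_0<h_1<\cdots\}$ for this sequence. So for each $z$, the values $c(x,h_n)$ for $x\le z$ stabilize simultaneously as $n$ grows.

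Put $f(n,s)=c(h_n,h_{n+s+1})$. This is an instance of CNS bounded by $k$, so it has a solution $\{i_0<i_1<\cdots\}$. Apply CNS again, to $(n,s)\mapsto k-f(i_n,s)$. We obtain an infinite set $J\subseteq\{i_0,i_1,\dots\}$ on which $\tilde f$ is both non-decreasing and non-increasing. So $\tilde f$ has a constant value $j$ on $J$.

For each finite $E\subseteq J$, simultaneous stabilization shows that all large $n\in J$ satisfy $c(h_e,h_n)=j$ for every $e\in E$. Choosing such elements recursively gives an infinite homogeneous set for $c$. ∎

### Part 3

Assume $\mathsf{RT}^3_{3,2}$, and let $f$ be an instance of CNS with bound $b$. After truncating $f$, we may assume $f(x,s)\le b(x)$ for all $s$. Assume again that $\mathsf{ACA}_0$ fails, and take $m$ as above. Give a triple $x<y<s$ the colour

- $0$ if $f(x,s)>f(y,s)$;
- $1$ if $f(x,s)\le f(y,s)$ and $m(x,s)=m(y,s)$;
- $2$ if $f(x,s)\le f(y,s)$ and $m(x,s)<m(y,s)$.

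Let $H$ be an infinite set omitting one of the colours.

*If $H$ omits $0$*, then $H$ is a solution to $f$.

*Suppose that $H$ omits $1$.* Given $x\in H$, let $x=x_0<\dots<x_{b(x)+1}=y$ be consecutive elements of $H$. Choose $s\in H$ above $y$ with $m(x,s)=m(x)$ and $m(y,s)=m(y)$. Since $f(x_0,s)\le b(x)$, the $b(x)+2$ numbers $f(x_i,s)$ cannot be strictly decreasing. So some triple $(x_i,x_{i+1},s)$ has colour $2$, and therefore $m(x)<m(y)$. The set of these pairs $(x,y)$ contradicts Lemma 2.1.

*Suppose that $H$ omits $2$.* Let $x_0=\min H$. All large $y\in H$ satisfy $m(x_0)<m(y)$, and hence $\tilde f(y)<\tilde f(x_0)\le b(x_0)$. On this tail of $H$, apply $\mathsf{RT}^2_{<\infty}$ to the colouring $(x,y)\mapsto\min\{f(x,y),b(x_0)\}$. Then $\tilde f$ is constant on the resulting homogeneous set, which is therefore a solution. ∎

## 3. The preservation property

From now on we work with the standard natural numbers. We write $E<F$ if every element of $E$ is less than every element of $F$, and similarly $x<F$. Intervals are intervals of integers.

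A *block* is a nonempty finite set. A *chain* is a finite, possibly empty, sequence $\sigma=(U_1,\dots,U_k)$ of blocks with $U_1<\dots<U_k$. We write $\bigcup\sigma$ for the union of its blocks, and $\sigma^\frown V$ for the result of appending a block $V$.

A *test* is a set $T$ of chains that contains the empty chain and whose members have **bounded length**. It need not be closed under initial segments. A chain $\sigma\in T$ is *terminal in $T$* if there is an $x$ such that $\sigma^\frown V\notin T$ for every block $V>x$.

Given an instance $f$ of LNS, call a chain $(U_1,\dots,U_k)$ *descending* if $\tilde f(u)>\tilde f(v)$ whenever $u\in U_i$, $v\in U_j$ and $i<j$. Deleting blocks, or replacing them by nonempty subsets, preserves this property.

**Definition.** A set $Z$ is *good* (for $f$) if every $Z$-c.e. test has a descending terminal element.

Every set computable from a good set is good.

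**Lemma 3.1.** No good set computes a solution to $f$.

*Proof.* Let $H$ be a solution. The chains of length at most $2$ whose blocks are singleton subsets of $H$ form an $H$-computable test. Its terminal elements have length $2$, and none of them is descending. ∎

**Lemma 3.2.** There is a computable instance $f$ of LNS for which $\emptyset$ is good.

*Proof.* For $e=\langle i,j\rangle$ let $d_e=j+1$. Let $T_e$ consist of the empty chain and the chains of length at most $d_e$ whose codes lie in the $i$th c.e. set. Every c.e. test is some $T_e$. Put $v_0=0$ and $v_{e+1}=v_e+d_e$.

We use a finite injury construction. Start with $f(x,0)=x$. Each index $e$ holds a chain $\sigma_e$, initially empty. At stage $s$, look for the least $e\le s$ for which there is a block $V$ such that

- $\sigma_e{}^\frown V$ is among the finitely many chains enumerated into $T_e$ by stage $s$;
- $\min V\ge v_{e+1}$;
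- $V$ lies above every block used earlier by any index $e'\le e$.

If there is such an $e$, it *acts* and *uses* the first such $V$, as follows. Replace $\sigma_e$ by $\sigma_e{}^\frown V$, and let $k$ be the new length. Set $f(x,s+1)=v_{e+1}-k$ for $x\in V$. Reset $\sigma_{e'}$ to the empty chain for every $e'>e$. In all other cases put $f(x,s+1)=f(x,s)$.

The values assigned by $e$ lie in $[v_e,v_{e+1})$. Just before $e$ uses $V$, each $x\in V$ has either its initial value or a value assigned by some $e'>e$. In both cases this value is at least $v_{e+1}$. So $f$ is a computable instance of LNS.

Between resets, $e$ acts at most $d_e$ times. By induction, each index acts finitely often. Let $\sigma\in T_e$ be the final value of $\sigma_e$.

Once a block of $\sigma$ has been used, no $e'<e$ acts again, and no $e'\ge e$ uses an element of that block. Hence $\tilde f$ equals $v_{e+1}-k$ on the $k$th block of $\sigma$, and $\sigma$ is descending.

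Let $x$ exceed $v_{e+1}$ and all numbers ever used by indices $e'\le e$. If $\sigma^\frown V\in T_e$ for some $V>x$, then some $e'\le e$ acts at every sufficiently large stage, which is impossible. So $\sigma$ is terminal. ∎

We fix this $f$ for the rest of the paper.

**Lemma 3.3.** If $Z$ is good, then every nonempty $\Pi^0_1(Z)$ class $\mathcal P\subseteq2^{\mathbb N}$ has a member $P$ such that $Z\oplus P$ is good.

*Proof.* Fix an index $i$ and a bound $d$. Let $T^P$ consist of the empty chain and the chains of length at most $d$ in the $i$th $(Z\oplus P)$-c.e. set. It suffices to find a nonempty $\Pi^0_1(Z)$ class $\mathcal Q\subseteq\mathcal P$ such that $T^P$ has a descending terminal element for every $P\in\mathcal Q$. We can then treat all pairs $(i,d)$ in turn and intersect the resulting nested compact classes.

Write $\tau\sqsubseteq\sigma$ if the two chains have the same length and each block of $\tau$ is contained in the corresponding block of $\sigma$. By compactness,
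$$T^*=\{\sigma:\ \forall P\in\mathcal P\ \exists\tau\in T^P\ (\tau\sqsubseteq\sigma)\}$$
is a $Z$-c.e. test. Let $\sigma$ be a descending terminal element of $T^*$, with a witness $x$ so large that $\bigcup\sigma\subseteq[0,x]$. Put
$$\mathcal Q=\{P\in\mathcal P:\ \tau^\frown V\notin T^P\text{ for all }\tau\sqsubseteq\sigma\text{ and all blocks }V>x\}.$$

If $\mathcal Q$ were empty, compactness would give a $y>x$ with $\sigma^\frown(x,y]\in T^*$, contrary to the choice of $x$. So $\mathcal Q$ is nonempty. For $P\in\mathcal Q$, some $\tau\sqsubseteq\sigma$ belongs to $T^P$, and this $\tau$ is descending and terminal in $T^P$. ∎

## 4. Mathias forcing

A *$Z$-reservoir* is an infinite set $X$ such that $Z\oplus X$ is good. Every infinite $(Z\oplus X)$-computable subset of a $Z$-reservoir $X$ is again a $Z$-reservoir.

A *$Z$-operator* $S$ assigns a test $S(E)$ to each finite set $E$, in such a way that

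- the tests $S(E)$ are uniformly $Z$-c.e. and have a common bound on lengths;
- $S(E)\subseteq S(E\cup D)$ whenever $E<D$.

There are countably many $Z$-operators.

If $G$ is infinite, every $(Z\oplus G)$-c.e. test has the form $\bigcup_xS(G\cap[0,x])$ for some $Z$-operator $S$. To define $S(E)$, run the enumeration of the test with oracle $Z\oplus E$. Keep the empty chain, and keep those chains within the length bound whose enumeration queries $E$ only at numbers up to $\max E$. If $E=\emptyset$, allow no queries to $E$.

Let $F$ be finite, let $Y$ be infinite, and suppose $F<Y$. The pair $(F,Y)$ *settles* $S$ if there are a descending $\tau\in S(F)$ and an $x$ such that
$$\tau^\frown V\notin S(F\cup D)\quad\text{for all finite }D\subseteq Y\text{ and all blocks }V>x.$$
This remains true when $Y$ is replaced by an infinite subset.

**Lemma 4.1.** Let $(F_j,Y_j)_{j\in\mathbb N}$ be pairs as above, with $F_j\subseteq F_{j+1}\subseteq F_j\cup Y_j$ and $Y_{j+1}\subseteq Y_j$. If every $Z$-operator is settled by one of these pairs, then $G=\bigcup_jF_j$ is a $Z$-reservoir.

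*Proof.* Given $k$, let $S(E)$ contain only the empty chain if $|E|<k$, and all chains of length at most $1$ otherwise. A pair $(F,Y)$ can settle this operator only if $|F|\ge k$. Hence $G$ is infinite.

Now suppose that $(F_j,Y_j)$ settles an operator $S$, with witness $\tau$. Since $F_j\subseteq G\subseteq F_j\cup Y_j$, the chain $\tau$ is a descending terminal element of $\bigcup_xS(G\cap[0,x])$. So $Z\oplus G$ is good. ∎

Call a family $\mathcal D$ of sets *dense* (over $Z$) if every $Z$-reservoir has a subset that is a $Z$-reservoir and belongs to $\mathcal D$.

**Lemma 4.2.** Let $X$ be a $Z$-reservoir, and let $\mathcal D_0,\mathcal D_1,\dots$ be dense. There is a $Z$-reservoir $G\subseteq X$ which, for each $j$, is almost contained in a member of $\mathcal D_j$.

*Proof.* List the $Z$-operators as $S_0,S_1,\dots$, and start with $(F_0,Y_0)=(\emptyset,X)$. Suppose that $(F_j,Y_j)$ is given and $Y_j$ is a $Z$-reservoir. The set
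$$\bigcup\{S_j(F_j\cup E):E\subseteq Y_j\text{ finite}\}$$
is a $(Z\oplus Y_j)$-c.e. test, so it has a descending terminal element $\tau$. Choose a finite $E\subseteq Y_j$ with $\tau\in S_j(F_j\cup E)$.

Put $F_{j+1}=F_j\cup E$. By density, choose a $Z$-reservoir $Y_{j+1}\subseteq Y_j$ that lies above $F_{j+1}$ and belongs to $\mathcal D_j$. The new pair settles $S_j$. Now apply Lemma 4.1, noting that $G\subseteq F_{j+1}\cup Y_{j+1}$ for each $j$. ∎

We shall prove the following two statements for every $n$. The first concerns arbitrary colourings, and the second concerns computable ones.

**(Arb$_n$)**, for $n\ge0$. For every $Z$, every $Z$-reservoir $X$ and every finite colouring $a$ of $[\mathbb N]^n$, there is a $Z$-reservoir $Y\subseteq X$ with $|a([Y]^n)|\le\ell_n$.

**(Comp$_n$)**, for $n\ge1$. For every $Z$, every $Z$-reservoir $X$ and every $Z$-computable finite colouring $a$ of $[\mathbb N]^n$, there is a $Z$-reservoir $Y\subseteq X$ with $|a([Y]^n)|\le\ell_{n-1}$.

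The statement (Arb$_0$) is trivial.

**Lemma 4.3.** (Arb$_{n-1}$) implies (Comp$_n$).

*Proof.* For $p\in[\mathbb N]^{n-1}$, let $\mathcal D_p$ consist of the sets $Y>p$ on which $y\mapsto a(p\cup\{y\})$ is constant. Since $a$ is $Z$-computable, $\mathcal D_p$ is dense. By Lemma 4.2, there is a $Z$-reservoir $G\subseteq X$ on which each of these functions has an eventual value $a'(p)$.

By (Arb$_{n-1}$), there is a $Z$-reservoir $G_1\subseteq G$ such that $C=a'([G_1]^{n-1})$ has at most $\ell_{n-1}$ elements. Choose $y_0<y_1<\cdots$ in $G_1$, taking $y_j$ least such that $a(p\cup\{y_j\})\in C$ for all $p\in[\{y_0,\dots,y_{j-1}\}]^{n-1}$. Each search succeeds by the choice of $G$.

The resulting set is $(Z\oplus G_1)$-computable, so it is a $Z$-reservoir. All its $n$-element subsets have colours in $C$. ∎

## 5. The main lemma

We identify $r$ with $\{0,\dots,r-1\}$, and write $[A]^{\le n}$ for the set of subsets of $A$ with at most $n$ elements.

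**Lemma 5.1.** Let $n\ge1$, and assume (Comp$_1$), …, (Comp$_n$). Let $X$ be a $Z$-reservoir and let $a:[\mathbb N]^n\to r$ be arbitrary. Let $\mathcal C$ be a family of subsets of $r$ such that every subset of $r$ of size at most $w_n$ is contained in a member of $\mathcal C$. For each $C\in\mathcal C$, let $F_C<X$ be a finite set and let $S_C$ be a $Z$-operator.

Then there are $C\in\mathcal C$, a finite $E\subseteq X$ with $a([E]^n)\subseteq C$, and a $Z$-reservoir $Y\subseteq X$ with $E<Y$, such that $(F_C\cup E,Y)$ settles $S_C$.

The proof builds a test that does not mention $a$. Each time a block is added, we record the colours of $a$ on suitable subsets of the earlier blocks. The test requires only that some such record exists. For $n=1$, a record is essentially a colouring of pairs of block indices. A large homogeneous set of indices would produce a chain too long for the operators $S_C$, and this bounds the lengths in the test.

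*Proof.* Suppose that the conclusion fails. A *state* is a triple $(C,E,\tau)$ in which $C\in\mathcal C$, $E\subseteq X$ is finite, and $\tau\in S_C(F_C\cup E)$. The set of states is $(Z\oplus X)$-c.e. A state is *valid* if $a([E]^n)\subseteq C$ and $\tau$ is descending. Our supposition gives the following.

> $(\ast)$ If $(C,E,\tau)$ is valid, $Y\subseteq X$ is a $Z$-reservoir with $E<Y$, and $x\in\mathbb N$, then there are a finite $D\subseteq Y$ and a block $V>x$ such that $(C,E\cup D,\tau^\frown V)$ is a state.

The new state need not be valid.

### Step 1: a finite form of $(\ast)$

**Claim.** For every $x$ and every $K\ge1$ there is a $y>x$ with the following property. For every $h:[[0,y]]^{\le n}\to K$ there is a set $B\subseteq X\cap(x,y]$ such that:

**(i)** whenever $p\subseteq[0,x]$, $m\ge1$ and $|p|+m\le n$, we have
$$|\{h(p\cup q):q\in[B]^m\}|\le\ell_{m-1};$$

**(ii)** for every valid state $(C,E,\tau)$ with $E\cup\bigcup\tau\subseteq[0,x]$, there are $D\subseteq B$ and a block $V\subseteq(x,y]$ such that $(C,E\cup D,\tau^\frown V)$ is a state.

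*Proof of the claim.* Only finitely many valid states occur in (ii), and we use their list as a finite parameter. Let $\mathcal P$ be the class of all $h:[\mathbb N]^{\le n}\to K$ for which no $y>x$ and $B\subseteq X\cap(x,y]$ satisfy (i) and (ii). After a computable coding, this is a $\Pi^0_1(Z\oplus X)$ subclass of $2^{\mathbb N}$.

Conditions (i) and (ii) depend only on the restriction of $h$ to subsets of $[0,y]$, and they persist when $y$ increases. By compactness, it therefore suffices to show that $\mathcal P$ is empty.

Suppose not. By Lemma 3.3 there is an $h\in\mathcal P$ such that $W=Z\oplus X\oplus h$ is good. Then $X\setminus[0,x]$ is a $W$-reservoir. For each of the finitely many pairs $(p,m)$ in (i), apply (Comp$_m$) over $W$ to the colouring $q\mapsto h(p\cup q)$, shrinking the reservoir each time. This gives a $W$-reservoir $Y\subseteq X\setminus[0,x]$ such that every $B\subseteq Y$ satisfies (i).

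The set $Y$ is also a $Z$-reservoir. Apply $(\ast)$ to each state in (ii). Let $B$ be the union of the resulting sets $D$, and take $y>x$ above $B$ and all the resulting blocks $V$. Then (i) and (ii) hold, contradicting $h\in\mathcal P$. This proves the claim.

### Step 2: definition of a test

A *type* is a function $\mu$ from the positive integers to $\mathbb N$ with $|\mu|=\sum_t\mu(t)\le n$. Its support is $\operatorname{supp}\mu=\{t:\mu(t)>0\}$. Its *weight* is
$$w(\mu)=\prod_{t\in\operatorname{supp}\mu}\ell_{\mu(t)-1},$$
where the empty product is $1$.

Let $\sigma=(U_1,\dots,U_k)$ be a chain. A *selection* for $\sigma$ is a tuple $\vec B=(B_1,\dots,B_k)$ of possibly empty sets $B_t\subseteq U_t\cap X$. For a type $\mu$ with support in $[1,k]$, put
$$\vec B[\mu]=\{p\subseteq B_1\cup\dots\cup B_k:\ |p\cap B_t|=\mu(t)\text{ for }1\le t\le k\}.$$
Given a colouring $h$ of $[\bigcup\sigma]^{\le n}$, call $\vec B$ *$h$-thin* if $|h(\vec B[\mu])|\le w(\mu)$ for all such $\mu$.

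A *record of length $k$* is a function $\gamma$ defined on the pairs $(\mu,t)$ with
$$1\le t\le k,\qquad|\mu|=n,\qquad\operatorname{supp}\mu\subseteq[1,t),$$
whose value $\gamma(\mu,t)$ is a subset of $r$ of size at most $w(\mu)$. For $s\subseteq[1,k]$, put
$$\gamma\langle s\rangle=\bigcup\{\gamma(\mu,t):\ t\in s,\ |\mu|=n,\ \operatorname{supp}\mu\subseteq s\cap[1,t)\}.$$

Fix $\sigma$ and a selection $\vec B$, and let $s=\{t_1<\dots<t_j\}\subseteq[1,k]$. A *$C$-run along $s$* is a state $(C,E,(V_1,\dots,V_j))$ such that
$$E\subseteq\bigcup_{t\in s}B_t\qquad\text{and}\qquad V_i\subseteq U_{t_i}\ \text{ for }1\le i\le j.$$
Call $\vec B$ *complete* if there is a record $\gamma$ of length $k$ with the following property: for every $s\subseteq[1,k]$ and every $C\in\mathcal C$ with $\gamma\langle s\rangle\subseteq C$, there is a $C$-run along $s$.

Runs are not required to be valid. Hence completeness is a $\Sigma^0_1(Z\oplus X)$ property of $(\sigma,\vec B)$.

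Let $d$ bound the lengths of chains for all the operators $S_C$. There is an $N$ such that

> $(\ast\ast)$ for every record $\gamma$ of length $N$ there is an $s\subseteq[1,N]$ with $|s|=d+1$ and $|\gamma\langle s\rangle|\le w_n$.

To see this, consider a composition $(m_1,\dots,m_j)$ of $n$. Colour each set $\{t_1<\dots<t_j<t\}$ by $\gamma(\mu,t)$, where $\mu(t_i)=m_i$ and $\mu$ is zero elsewhere. This colouring has at most $2^r$ colours. By the finite Ramsey theorem, if $N$ is large enough in terms of $n,r,d$, then some $s$ of size $d+1$ is homogeneous for the colourings of all the compositions. Each composition then contributes at most one set to the union $\gamma\langle s\rangle$, and that set has size at most $\prod_i\ell_{m_i-1}$. Summing over the compositions proves $(\ast\ast)$.

Define
$$K_N=1,\qquad K_k=r\cdot2^{(n+1)K_{k+1}}\quad(k<N).$$
Let $T$ be the set of chains $\sigma$ of length $k\le N$ such that

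> for every $h:[\bigcup\sigma]^{\le n}\to K_k$, there is a complete $h$-thin selection for $\sigma$.

The quantifiers over $h$ and over selections range over finite sets, so $T$ is $(Z\oplus X)$-c.e. The empty chain belongs to $T$. Indeed, its empty selection is $h$-thin for every $h$, and $(C,\emptyset,())$ is a $C$-run along $\emptyset$ for every $C$. So $T$ is a test.

Moreover, **$T$ contains no chain of length $N$.** Such a chain would have a complete selection, with some record $\gamma$. Take $s$ from $(\ast\ast)$, and take $C\in\mathcal C$ containing $\gamma\langle s\rangle$. A $C$-run along $s$ contains a chain of length $d+1$, which is impossible.

### Step 3: no descending element of $T$ is terminal

Let $\sigma=(U_1,\dots,U_k)\in T$ be descending. By Step 2, $k<N$. Let $x$ be any number with $\bigcup\sigma\subseteq[0,x]$. Take $y$ from the claim for $x$ and $K_{k+1}$, and put $U_{k+1}=(x,y]$. We show that $\sigma^+=\sigma^\frown U_{k+1}$ belongs to $T$.

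Let $h:[\bigcup\sigma^+]^{\le n}\to K_{k+1}$. Extend $h$ arbitrarily to $[[0,y]]^{\le n}$, and take $B\subseteq X\cap U_{k+1}$ satisfying (i) and (ii). For $p\in[\bigcup\sigma]^{\le n}$ and $0\le m\le n$, put
$$H_m(p)=\begin{cases}\{h(p\cup q):q\in[B]^m\}&\text{if }|p|+m\le n,\\ \emptyset&\text{otherwise.}\end{cases}$$
Define
$$h'(p)=\bigl(a(p),H_0(p),\dots,H_n(p)\bigr),$$
where $a(p)$ is read as $0$ if $|p|<n$. This colouring takes at most $K_k$ values. Since $\sigma\in T$, there is a complete $h'$-thin selection $\vec B=(B_1,\dots,B_k)$ for $\sigma$. Let $\gamma$ be a record witnessing its completeness.

Put $\vec B^+=(B_1,\dots,B_k,B)$. We check that this selection for $\sigma^+$ is $h$-thin and complete.

*Thinness.* Let $\mu^+$ be a type with support in $[1,k+1]$. Let $m=\mu^+(k+1)$, and let $\mu$ be obtained from $\mu^+$ by changing this value to $0$. Then
$$h(\vec B^+[\mu^+])=\bigcup_{p\in\vec B[\mu]}H_m(p).$$
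Since $\vec B$ is $h'$-thin, at most $w(\mu)$ distinct sets occur in this union. Each has size $1$ if $m=0$. If $m\ge1$, each has size at most $\ell_{m-1}$, by (i). So the union has size at most $w(\mu^+)$.

*Completeness.* Extend $\gamma$ by setting
$$\gamma(\mu,k+1)=a(\vec B[\mu])\qquad\text{for }|\mu|=n,\ \operatorname{supp}\mu\subseteq[1,k].$$
Since $a$ is a coordinate of $h'$, this set has size at most $w(\mu)$. So the extended $\gamma$ is a record of length $k+1$.

Let $s\subseteq[1,k+1]$ and $C\in\mathcal C$ satisfy $\gamma\langle s\rangle\subseteq C$. Put $s_0=s\cap[1,k]$. Then $\gamma\langle s_0\rangle\subseteq C$, so there is a $C$-run $(C,E,\tau)$ along $s_0$. If $s=s_0$, we are done.

Otherwise $k+1\in s$, and the state $(C,E,\tau)$ is valid, for the following two reasons.

- Each $p\in[E]^n$ lies in $\vec B[\mu]$ for some $\mu$ with $|\mu|=n$ and support in $s_0$. Hence $a(p)\in\gamma(\mu,k+1)\subseteq\gamma\langle s\rangle\subseteq C$.
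- The chain $\tau$ arises from the descending chain $\sigma$ by deleting and shrinking blocks. Hence it is descending.

Also $E\cup\bigcup\tau\subseteq[0,x]$. By (ii), there are $D\subseteq B$ and a block $V\subseteq U_{k+1}$ such that $(C,E\cup D,\tau^\frown V)$ is a state. This is a $C$-run along $s$. So $\vec B^+$ is complete.

We have shown that $\sigma^+\in T$. Since $x$ can be arbitrarily large, $\sigma$ is not terminal.

Thus the $(Z\oplus X)$-c.e. test $T$ has no descending terminal element. This contradicts the goodness of $Z\oplus X$. ∎

## 6. Proof of Theorem B

**Proposition 6.1.** (Arb$_n$) and (Comp$_{n+1}$) hold for every $n\ge0$.

*Proof.* By Lemma 4.3, it suffices to prove (Arb$_n$) by induction. Let $n\ge1$, and assume (Arb$_m$) for $m<n$. Then (Comp$_1$), …, (Comp$_n$) hold by Lemma 4.3. Fix a $Z$-reservoir $X$ and a colouring $a:[\mathbb N]^n\to r$.

*Limit colours.* For each set $p$ with $0<|p|<n$, let $\mathcal D_p$ consist of the sets $Y>p$ such that $q\mapsto a(p\cup q)$ takes at most $\ell_{n-|p|}$ values on $[Y]^{n-|p|}$. This family is dense by (Arb$_{n-|p|}$).

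Lemma 4.2 gives a $Z$-reservoir $X_1\subseteq X$ and sets $I_p\subseteq r$ with $|I_p|\le\ell_{n-|p|}$, such that $a(p\cup q)\in I_p$ for every $q\in[X_1]^{n-|p|}$ whose minimum is large enough.

For $m=1,\dots,n-1$ in turn, apply (Arb$_m$) to the finite colouring $p\mapsto I_p$ of $[\mathbb N]^m$. We obtain a $Z$-reservoir $X_2\subseteq X_1$ such that the set
$$I=\bigcup\{I_p:p\subseteq X_2,\ 0<|p|<n\}$$
has size at most $\sum_{0<m<n}\ell_m\ell_{n-m}=\ell_n-w_n$. For $n=1$, simply take $X_2=X$ and $I=\emptyset$. In either case we have:

> $(\dagger)$ For every finite $F\subseteq X_2$ there is an $x>F$ such that every $n$-element subset of $F\cup(X_2\setminus[0,x])$ that meets both parts has its colour in $I$.

*The construction.* Let
$$\mathcal C=\{C: I\subseteq C\subseteq r,\ |C|\le\ell_n\}.$$
This family satisfies the hypothesis of Lemma 5.1. A *condition* consists of a $Z$-reservoir $Y\subseteq X_2$ and finite sets $F_C\subseteq X_2$ with $F_C<Y$, one for each $C\in\mathcal C$, such that for every $C$:

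**(α)** $a([F_C]^n)\subseteq C$;

**(β)** every $n$-element subset of $F_C\cup Y$ that meets both $F_C$ and $Y$ has its colour in $I$.

Start with $Y=X_2$ and all $F_C$ empty. There are countably many families $(S_C)_{C\in\mathcal C}$ of $Z$-operators, and we treat them one at a time.

Given such a family and the current condition, apply Lemma 5.1 to the current reservoir $Y$. It gives $C\in\mathcal C$, a finite $E\subseteq Y$ with $a([E]^n)\subseteq C$, and a $Z$-reservoir $Y_1\subseteq Y$, such that $(F_C\cup E,Y_1)$ settles $S_C$.

Replace $F_C$ by $F_C\cup E$, leaving the other finite sets unchanged. Property (α) is preserved, by (β) and the inclusion $I\subseteq C$. Replace $Y$ by a tail of $Y_1$ for which (β) holds; such a tail exists by $(\dagger)$. The result is a condition whose pair $(F_C,Y)$ settles $S_C$.

There is a $C\in\mathcal C$ such that every $Z$-operator is settled by $(F_C,Y)$ at some stage. Otherwise, choose for each $C$ an operator $S_C$ that is never settled by $(F_C,Y)$. The stage treating the family $(S_C)_{C\in\mathcal C}$ then gives a contradiction.

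For such a $C$, let $G$ be the union of the sets $F_C$ over all stages. By Lemma 4.1, $G\subseteq X$ is a $Z$-reservoir. By (α), $a([G]^n)\subseteq C$, so at most $\ell_n$ colours occur. ∎

**Proof of Theorem B.** Take $f$ from Lemma 3.2. We build good sets $\emptyset=Z_0\le_TZ_1\le_T\cdots$. For each $j$ there are countably many tasks of the following three kinds.

- Given a $Z_j$-computable infinite binary tree, add a path.
- Given a $Z_j$-computable finite colouring of $[\mathbb N]^{n+1}$, add an infinite set on which it takes at most $\ell_n$ colours.
- Given a finite colouring of $[\mathbb N]^n$ arithmetical in $Z_j$, add an infinite set on which it takes at most $\ell_n$ colours.

Arrange that each task for $Z_j$ is treated at some stage $i\ge j$. At stage $i$, the set $\mathbb N$ is a $Z_i$-reservoir. Lemma 3.3 or Proposition 6.1 therefore gives a set $P$ that fulfils the task and is such that $Z_{i+1}=Z_i\oplus P$ is good.

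Let $\mathcal M=\{A:\exists i\ (A\le_TZ_i)\}$. This is an $\omega$-model of $\mathsf{WKL}_0$ satisfying assertions 2 and 3. All its members are good, so by Lemma 3.1 it contains no solution to $f$. ∎

By Theorem A(3), the value $\ell_2=3$ in assertion 2 of Theorem B cannot be lowered. I do not claim that $\ell_n$ is optimal for $n\ge3$.
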